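# Spontaneous emission in optical lattices beyond perturbation theory: Exponential loss of long-range coherence and a bound on condensate lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the decoherence of bosonic atoms that scatter light in an optical lattice. The bounds hold far from equilibrium, at any interaction strength and under driving. For the 1D Bose-Hubbard model with unrestricted site occupations, we prove that long-distance coherence decays exponentially in time at every nonzero scattering rate $\gamma$. The best previous general argument gives a power law and requires bounded occupations. For hard-core bosons with tunneling $J$, we obtain a coherence length of at most order $(1+J/\gamma)^2$ in 1D and a power-law bound in 2D, for every initial state. In any dimension, and including higher bands, a condensate produces entropy at a rate bounded below through its total scattering rate. For a homogeneous single-band system at unit filling, this limits the time integral of the condensate fraction to $4/\gamma$.

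## I. Introduction

Experiments with atoms in optical lattices rely on phase coherence that extends over many sites [1]. Scattered photons limit this coherence because they carry away information on the atomic positions. Pichler, Daley and Zoller [2] derived the many-body master equation for this process and applied it to the Bose-Hubbard model ($\hbar=1$),

$$H_{BH}=-J\sum_{\langle x,y\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x n_x(n_x-1).\tag{1}$$

They concluded that long-range order is lost at a rate governed by the number of scattered photons rather than by the deposited energy. Their evidence was first-order perturbation theory, simulations of short chains and a mean-field ansatz.

Later work showed that interactions can change the decay qualitatively. Short-range coherence can decay algebraically [3,4], as observed in experiments [5]. Exponential decay of correlators of number-changing operators has been found numerically in random circuits with dephasing [6], but this does not control an ordered initial state far from equilibrium.

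The closest rigorous result is due to Liu and Xu [7]. For bounded site occupations, they prove a power-law upper bound on stationary 1D correlations under any local $U(1)$-covariant dynamics with dephasing. They use the fact that an operator which adds one atom to $V$ sites contracts at a rate of at least $\gamma/(2V)$. Applied to time evolution, this gives a power of $t$ in 1D and no decay in 2D. They also bound the stationary entropy of a hard-core condensate from below.

Here we use an additional property of light scattering, which the more general reservoirs of Ref. [7] need not have: it cannot remove entropy. The idea of a finite entropy budget under dephasing is known from quantum memories [8]. We combine it with a new contraction estimate whose rate is independent of the number of sites. This gives exponential decay in 1D without an occupation cutoff, and algebraic decay for hard-core bosons in 2D. A second entropy argument bounds the lifetime of a condensate in any dimension.

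Sec. II specifies the model and the initial states. Sec. III presents the bounds, and Sec. IV gives a summary and outlook. The longer derivations are in the Appendices.

## II. Model

### A. Single-band master equation

On a finite lattice, the lowest-band master equation of Ref. [2] reads

$$\dot\rho=-i[H(t),\rho]-\frac\gamma2\sum_x[n_x,[n_x,\rho]].\tag{2}$$

The Hamiltonian conserves the atom number and is piecewise continuous in time. In Eq. (1) we allow arbitrary site- and time-dependent interactions and on-site potentials, and real tunneling amplitudes of modulus at most $J$.

We study the single particle density matrix $S(i,j;t)=\langle b_i^\dagger b_j\rangle_t$ for $i\ne j$. It equals $\mathrm{Tr}\,\rho(0)O(t)$, where

$$\frac{dO}{ds}=i[H(t-s),O]-\frac\gamma2\sum_x[n_x,[n_x,O]],\qquad O(0)=b_i^\dagger b_j.\tag{3}$$

We write $\|X\|_p=(\mathrm{Tr}|X|^p)^{1/p}$, $\|X\|=\|X\|_2$ and $\langle X,Y\rangle=\mathrm{Tr}X^\dagger Y$. Equation (3) does not increase $\|O\|$ or the operator norm $\|O\|_\infty$. In particular, $\|O(s)\|_\infty\le M$ in the sector with $M$ atoms.

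### B. Initial states

For unrestricted occupations in 1D we assume a finite initial density. With $N_\Lambda=\sum_{x\in\Lambda}n_x$, this means that for some $\mu,\zeta>0$

$$\mathrm{Tr}\,\rho(0)\,e^{\mu N_\Lambda}\le e^{\zeta|\Lambda|}\quad\text{for every set of sites }\Lambda.\tag{4}$$

An ideal condensate of $N=\bar nV$ atoms on $V$ sites satisfies this, since $[1+(e-1)|\Lambda|/V]^N\le e^{2\bar n|\Lambda|}$. So does every grand-canonical ground state of the repulsive chain, whether superfluid or insulating (Appendix C).

### C. Remarks on the master equation

For $U=0$ and a translation-invariant system, Eq. (2) gives $S(i,j;t)=e^{-\gamma t}S(i,j;0)$. No general bound can therefore decay faster than exponentially.

The multiband dissipator of Ref. [2] is a double commutator with a real positive semidefinite kernel. Keeping $N_b$ bands and diagonalizing the kernel gives

$$\mathcal L_1\rho=-\frac12\sum_\alpha[\hat c_\alpha,[\hat c_\alpha,\rho]],\tag{5}$$

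where $\hat c_\alpha$ is the second quantization of a Hermitian single-particle operator $c_\alpha$. Equation (2) is the case $c_x=\sqrt\gamma\,|x\rangle\langle x|$. We use the general form in Sec. III D.

## III. Bounding decoherence and heating

We first treat the relative phase of two disconnected regions. We then reduce the extended lattice to this case using the finite speed of propagation. The last subsection treats entropy production.

### A. Decay of a relative phase

Fix $0<\epsilon\le1/2$ and let $p=1/\epsilon$. Write the singular value decomposition of a square matrix as $X=W_1w^\epsilon W_2^\dagger$, with $w\ge0$ diagonal, and set $\tilde X=W_1w^{1-\epsilon}W_2^\dagger$. Then

$$\|X\|_p^p=\langle\tilde X,X\rangle,\qquad d\|X\|_p^p=p\,\mathrm{Re}\langle\tilde X,dX\rangle .$$

The following inequality is proved in Appendix A. *For every Hermitian matrix $n$ with integer eigenvalues and every $X$,*

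$$\mathrm{Re}\langle\tilde X,[n,[n,X]]\rangle\ge r(\epsilon)\,\big|\langle\tilde X,[n,X]\rangle\big|,\tag{6}$$

*where, with an absolute constant $c_0>0$,*

$$r(\epsilon)=\begin{cases}c_0\,\epsilon\ln(1/\epsilon)&\text{in general,}\\ \sqrt\epsilon/3&\text{if }n\text{ is a projector.}\end{cases}\tag{7}$$

Consider now two regions $\Lambda_1,\Lambda_2$ whose atom numbers are separately conserved by $H$. Let $O$ transfer one atom between them, so that $[N_{\Lambda_1},O]=O$ and $[N_{\Lambda_2},O]=-O$. Equation (3) preserves these relations, and they imply

$$\sum_x|\langle\tilde O,[n_x,O]\rangle|\ge2\|O\|_p^p .$$

The Hamiltonian does not change $\|O\|_p$. Summing Eq. (6) over sites therefore gives $d\|O\|_p/ds\le-\gamma r(\epsilon)\|O\|_p$. In a sector of fixed total atom number and dimension $\mathcal D$, we have $\|O\|_\infty\le\|O\|_p\le\mathcal D^\epsilon\|O\|_\infty$. Hence

$$\|O(t)\|_\infty\le\exp\big[\epsilon\ln\mathcal D-\gamma\,r(\epsilon)\,t\big]\,\|O(0)\|_\infty.\tag{8}$$

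Here $\ln\mathcal D$ is the largest entropy the system can absorb. Inside a 1D light cone it is of order $Jt$. The elementary Hilbert-Schmidt estimate, and interpolation from it, give only $r\propto\epsilon$, which is useless when $\gamma\ll J$. The gain in Eq. (7) is that $r(\epsilon)/\epsilon$ diverges as $\epsilon\to0$, so the decay term can be made dominant for every $\gamma>0$.

### B. Single particle density matrix in one dimension

Our main result is the following. *Consider an open or periodic Bose-Hubbard chain evolving under Eq. (2) with $\gamma>0$, from a state obeying Eq. (4). Then*

$$|S(i,j;t)|\le C(1+vt)\,e^{-\kappa t}\qquad\text{whenever }|i-j|\ge vt+4,\tag{9}$$

*where $v=C(J+\gamma)$ and $\kappa=\gamma e^{-v/\gamma}$. The constant $C$ depends only on $\mu$ and $\zeta$.* The bound is thus uniform in the chain length and in the interactions and potentials applied during the evolution.

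In the derivation all constants depend only on $\mu$ and $\zeta$, and $C$ may change from line to line. Let $\Lambda_R$ be the set of sites within distance $R$ of $i$ or $j$. Let $O_R$ solve Eq. (3) with only the terms inside $\Lambda_R$. Appendix B shows that

$$|\mathrm{Tr}\,\rho(0)[O(t)-O_R(t)]|\le Ce^{C_1Jt-R}.\tag{10}$$

Put $\ell=4R+6$ and $M_R=2(\zeta+1)\ell/\mu$. For $|\Lambda|\le\ell$ and $M>M_R$, Eq. (4) bounds the probability of $N_\Lambda=M$ by $e^{-\ell-\mu M/2}$. Thus

$$\sum_{M>M_R}M\,\mathrm{Prob}(N_\Lambda=M)\le Ce^{-R}.\tag{11}$$

Choose $R=\lceil(C_1J+\gamma)t\rceil$. If $v\ge2(C_1J+\gamma)$, then $|i-j|\ge2R+2$, and $\Lambda_R$ consists of two disconnected intervals. The operator $O_R(t)$ conserves their total atom number $M$. For $M\le M_R$ the sector dimension obeys

$$\ln\mathcal D\le(M_R+\ell)\ln2\le C_2[(J+\gamma)t+1].$$

We apply Eq. (8) in these sectors and Eq. (11) in the others. With Eq. (10) this gives

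$$|S(i,j;t)|\le M_R\exp\Big\{\epsilon C_2[(J+\gamma)t+1]-c_0\gamma t\,\epsilon\ln\frac1\epsilon\Big\}+Ce^{-\gamma t}.$$

Take $v$ large enough that also $c_0v\ge C_2(J+\gamma)+\gamma$, and set $\epsilon=e^{-v/\gamma}$. The exponent is then at most $C_2-\gamma\epsilon t$, which proves Eq. (9).

The restriction to large distances is natural, because tunneling regenerates coherence between nearby sites. The algebraic decay of Refs. [3–5] concerns such sites. Equation (9) shows that it cannot extend to long-range order.

### C. Bounded occupations: coherence length and two dimensions

Suppose now that each site of a box or torus in $d$ dimensions holds at most $n_{\max}$ atoms. Let $H(t)$ consist of arbitrary on-site functions of $n_x$ and arbitrary number-conserving nearest-neighbor terms of norm at most $J$. Define

$$T=\min\{(J+\gamma)t,\ |i-j|\},\qquad\theta=c\,\gamma^2/(J+\gamma)^2 .$$

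*For every initial state, with $c,C>0$ depending only on $n_{\max}$,*

$$|S(i,j;t)|\le C\times\begin{cases}\exp\big[-Te^{-C(1+J/\gamma)}\big],&d=1,\\ e^{-\theta T},&d=1,\ n_{\max}=1,\\ T^{-\theta},&d=2,\ n_{\max}=1.\end{cases}\tag{12}$$

In particular, no local driving of this kind can maintain a coherence length larger than $1/\theta$ in a hard-core chain.

To derive this, use units with $J+\gamma=1$. We may assume that $T$ is large. An interaction picture removes the on-site terms without changing the dissipator, or the norms, supports and charges of the other operators.

We use the quasilocality theorem for time-dependent Lindblad equations [9]. Let $O$ be supported in $\Lambda$, and keep only the terms inside a set that contains all sites within distance $\ell$ of $\Lambda$. Over a time $\tau$ this changes $O$ in operator norm by at most $C|\Lambda|\,\|O\|_\infty e^{C\tau-c\ell}$.

*One dimension.* Follow Eq. (3) for a time $\tau=c_3T$, keeping the intervals of radius $C_3\tau$ around $i$ and $j$. For large $C_3$ the error is at most $Ce^{-\tau}$. For small $c_3$ the intervals are disconnected and $\tau\le t$. Equation (8) then applies with $\ln\mathcal D\le C_4\tau$, where $C_4\ge1$.

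In general we choose $\ln(1/\epsilon)=C/\gamma$ with $C$ large, which gives a factor $e^{-\gamma\epsilon\tau}$. For $n_{\max}=1$ we choose $\sqrt\epsilon=\gamma/(6C_4)$, which gives $e^{-\gamma^2\tau/(36C_4)}$. The remaining evolution is a contraction.

*Two dimensions.* We use successive doublings of scale, as Ref. [7] does in 1D. Stage $k=1,2,\dots$ lasts a time $\tau_k=2^k\sqrt T$, and we continue while $\tau_k\le c_3T$. There are at least $\frac12\log_2T-C$ stages, and their total duration is at most $t$.

During stage $k$ we keep the two disconnected balls of radius $C_3\tau_k$. The truncation errors sum to at most $C\sum_k\tau_k^2e^{-\tau_k}\le Ce^{-\sqrt T}$. Now $\ln\mathcal D\le C_4\tau_k^2$. With $\sqrt\epsilon=\gamma/(6C_4\tau_k)$, Eq. (8) gives a factor $e^{-\gamma^2/(36C_4)}$ in each stage. The product of these factors proves the last line of Eq. (12).

### D. Entropy production and the lifetime of a condensate

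We now take $N$ atoms in any dimension, any number-conserving $H(t)$, and the multiband dissipator (5). Let $\phi$ be a normalized eigenvector of the single particle density matrix at time $t$, with occupation $N_0$. Define

$$\Gamma_\phi=\sum_\alpha\|c_\alpha\phi\|^2,\qquad\omega=\Gamma_\phi^{-1}\sum_\alpha c_\alpha|\phi\rangle\langle\phi|c_\alpha .$$

These are the total scattering rate of an atom in $\phi$ into the retained bands, and its state after scattering. Let $\nu\ge N\|\omega\|_\infty$, and let $\mathcal S$ be the von Neumann entropy. *Then, for every $t$,*

$$\frac12\int_0^t dt'\;\Gamma_\phi\,\ln(1+1/\nu)\,(N_0-2\nu-1)_+\le\mathcal S(t)-\mathcal S(0),\tag{13}$$

where $(\cdot)_+$ is the positive part.

It suffices to treat invertible $\rho$. The general case follows by admixing a vanishing amount of the maximally mixed state, which is stationary and leaves $\phi$ an eigenvector. In an eigenbasis of $\rho$ with eigenvalues $p_a$,

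$$2\dot{\mathcal S}=\sum_{\alpha,a,b}|(\hat c_\alpha)_{ab}|^2\frac{(p_a-p_b)^2}{L(p_a,p_b)},\qquad L(x,y)=\int_0^1x^sy^{1-s}ds .$$

The logarithmic mean $L$ is increasing, concave and homogeneous. For any operators $Y_\alpha$ we have $\langle[\hat c_\alpha,Y_\alpha]\rangle=\sum_{ab}(p_a-p_b)(\hat c_\alpha)_{ab}(Y_\alpha)_{ba}$. The Cauchy-Schwarz and Jensen inequalities, used as in Roepstorff's bound [10], give

$$\Big|\sum_\alpha\langle[\hat c_\alpha,Y_\alpha]\rangle\Big|^2\le2\dot{\mathcal S}\;L\Big(\sum_\alpha\langle Y_\alpha^\dagger Y_\alpha\rangle,\sum_\alpha\langle Y_\alpha Y_\alpha^\dagger\rangle\Big).\tag{14}$$

Let $b_f$ annihilate an atom in the orbital $f$, and choose $Y_\alpha=b^\dagger_{c_\alpha\phi}b_\phi$. The second quantization of $\omega$ obeys $\hat\omega\le\nu$ on states with at most $N$ atoms. Therefore

$$\begin{aligned}\sum_\alpha\langle[\hat c_\alpha,Y_\alpha]\rangle&=\Gamma_\phi(N_0-\langle\hat\omega\rangle)\ge\Gamma_\phi(N_0-\nu),\\ \sum_\alpha\langle Y_\alpha^\dagger Y_\alpha\rangle&=\Gamma_\phi\langle b_\phi^\dagger(1+\hat\omega)b_\phi\rangle\le\Gamma_\phi(1+\nu)(N_0+1),\\ \sum_\alpha\langle Y_\alpha Y_\alpha^\dagger\rangle&=\Gamma_\phi\langle\hat\omega+b_\phi^\dagger\hat\omega b_\phi\rangle\le\Gamma_\phi\,\nu\,(N_0+1).\end{aligned}$$

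Since $L(1+\nu,\nu)=1/\ln(1+1/\nu)$ and $(N_0-\nu)^2/(N_0+1)\ge N_0-2\nu-1$, Eq. (13) follows.

Now take a translation-invariant system at filling $\bar n$, with scattering diagonal in the site index as in Ref. [2]. For a Bloch orbital, $\omega$ consists of $V$ blocks of trace $1/V$, so we can set $\nu=\bar n$. The entropy per site is at most $N_b\,g(\bar n/N_b)$, where $g(x)=(1+x)\ln(1+x)-x\ln x$. If the initial entropy per site is $s_0$ and $\Gamma_\phi\ge\Gamma$, the mean condensate lifetime obeys

$$\tau_c\equiv\lim_{t\to\infty}\limsup_{V\to\infty}\int_0^t\frac{N_0}{N}\,dt'\le\frac{2\,[N_b\,g(\bar n/N_b)-s_0]}{\Gamma\,\bar n\ln(1+1/\bar n)}.\tag{15}$$

For Eq. (2) we have $N_b=1$ and $\Gamma=\gamma$. At unit filling this gives $\tau_c\le4/\gamma$ *for every interaction and every translation-invariant drive*, compared with $1/\gamma$ for the ideal condensate.

The single-band prefactor cannot be lowered by more than a factor of two at any filling. To see this, take an ideal gas with $xV$ atoms at zero momentum and the rest maximally mixed over the other modes. Then $s_0=g(\bar n-x)$ and $\tau_c=x/(\bar n\gamma)$, which approaches half of the bound as $x\to0$.

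For a lowest-band condensate in a deep lattice, $\Gamma_\phi$ is smaller for blue than for red detuning by the square of the Lamb-Dicke parameter, although the energy input is the same [2]. Equation (15) thus shows without perturbation theory that the total scattering rate limits the lifetime. As an upper bound, it does not guarantee the longer lifetime for blue detuning.

## IV. Summary and outlook

Arbitrarily weak light scattering destroys long-distance coherence in the 1D Bose-Hubbard model exponentially fast, whatever the interaction and driving. With bounded occupations it enforces a finite coherence length, and for hard-core bosons it also forces algebraic decay in 2D. In every dimension it bounds the time-integrated condensate fraction.

The guaranteed rates are conservative. For $\gamma\ll J$, the rate $\kappa$ is exponentially small in $J/\gamma$, and the hard-core rate is of order $\gamma^2/J$. For an undriven lattice we expect a rate of order $\gamma$, but we have not proved this. The order $\epsilon\ln(1/\epsilon)$ in Eq. (7) is optimal (Appendix A), so a substantially better rate needs input beyond Eq. (6). Pointwise decay rates in 3D, and for soft-core bosons in 2D, also remain open.

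## Appendix A: Derivation of the single-site inequality

### 1. Reduction to a pair of matrices

Let $A=W_1^\dagger nW_1$, $B=W_2^\dagger nW_2$, $K=A-B$ and $u=w^{1/2}$. Both $A$ and $B$ have integer eigenvalues, and $\langle\tilde X,[n,X]\rangle=\mathrm{Tr}\,wK$. The left side of Eq. (6) is

$$\begin{aligned}\mathcal E&=\mathrm{Tr}\,w(A^2+B^2)-2\,\mathrm{Re}\,\mathrm{Tr}\,w^{1-\epsilon}Aw^\epsilon B\\&=\frac14\sum_{a,b}\Big(|A_{ab}+B_{ab}|^2\chi^-_{ab}+|K_{ab}|^2\chi^+_{ab}\Big),\end{aligned}\tag{A1}$$

where $\chi^\pm_{ab}=(w_a^\epsilon\pm w_b^\epsilon)(w_a^{1-\epsilon}\pm w_b^{1-\epsilon})$.

We have $\chi^+_{ab}\ge w_a+w_b\ge\chi^-_{ab}$. For $y=u_a/u_b\le1$,

$$\chi^-_{ab}\ge w_b(1-y)(1-y^{2\epsilon})\ge2\epsilon\,(u_a-u_b)^2,\tag{A2}$$

where the last step uses concavity of $y^{2\epsilon}$. Since $2A=(A+B)+K$, we obtain

$$\sum_{a,b}|A_{ab}|^2\chi^-_{ab}\le2\mathcal E,\qquad\|[A,u]\|^2\le\mathcal E/\epsilon,\qquad\|Ku\|^2\le2\mathcal E.\tag{A3}$$

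### 2. Hard-core case

If $A$ and $B$ are projectors, $G=1-A-B$ satisfies $GK=-KG$ and $G^2+K^2=1$. These identities are familiar from the index theory of pairs of projections [11]. They give

$$\mathrm{Tr}\,wK=\mathrm{Tr}\,wK^3+\tfrac12\mathrm{Tr}\big([G,w]KG\big).$$

Using $[G,w]=[G,u]u+u[G,u]$, $KGu=-GKu$ and $\|G\|_\infty,\|K\|_\infty\le1$, we find

$$|\mathrm{Tr}\,wK|\le\|Ku\|^2+\|[G,u]\|\,\|Ku\| .$$

Equations (A1) and (A2) give $2\mathcal E\ge\epsilon\|[G,u]\|^2+\|Ku\|^2$. Hence $|\mathrm{Tr}\,wK|\le(2+\epsilon^{-1/2})\mathcal E\le3\mathcal E/\sqrt\epsilon$, as required. A related inequality for scalar functions on a circle appears in Ref. [12].

### 3. General occupations

Fix $0<\delta\le1/2$ and put $D=K/\delta^3$. For each integer $m$, let $P_m$ be the projector onto $A=m$. Let $\Pi_m$ be the spectral projector of

$$h_m=(A-m)^2+D^2$$

onto $[0,\delta^4]$. Define the quadratic form

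$$\mathcal Q(Y)=\sum_m\|h_m^{1/2}YP_m\|^2=\|[A,Y]\|^2+\|DY\|^2 .$$

Split $u=u_<+u_>$ with $u_<=\sum_m\Pi_muP_m$. The two parts are orthogonal for this form. Writing $\mathcal Q=\mathcal Q(u)$ and $\mathcal Q_<=\mathcal Q(u_<)$, we have

$$\mathcal Q_<\le\mathcal Q,\qquad\|u_>\|\le\delta^{-2}\sqrt{\mathcal Q},\qquad\|Ku\|,\ \|Ku_<\|\le\delta^3\sqrt{\mathcal Q}.$$

*Step 1: reduction to $u_<$.* Integer spectra imply $\pm K\le(A-m)^2+(B-m)^2\le3h_m$. From

$$\mathrm{Tr}\,wK=\langle u_<,Ku_<\rangle+\langle u_>,Ku_<\rangle+\langle Ku,u_>\rangle$$

we therefore obtain

$$|\mathrm{Tr}\,wK|\le3\mathcal Q_<+2\delta\mathcal Q.\tag{A4}$$

*Step 2: an auxiliary matrix.* Put $\Theta_m=(A-m)\Pi_m$ and $\Theta=\sum_m\Theta_mP_m$. The operator norms of $\Theta_m$, $D\Pi_m$ and $(1-P_m)\Pi_m$ are all at most $\delta^2$. We claim that

$$\|u\Theta\|\le6\delta^2\sqrt{\mathcal Q}.\tag{A5}$$

Let $Y=uP_l$, $Y'=(A-l)Y$, $k=l-m$ and $\mathcal Q_l=\|Y'\|^2+\|DY\|^2$, so that $\sum_l\mathcal Q_l=\mathcal Q$. For $k=0$, the matrix $\Theta_m^\dagger Y=\Pi_m(1-P_m)Y'$ has norm at most $\delta^2\sqrt{\mathcal Q_l}$. For $k\ne0$, the relation $(A-m)Y=kY+Y'$ gives

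$$k\,\Theta_m^\dagger Y=h_m\Pi_mY-\Pi_mD^2Y-\Theta_m^\dagger Y',\qquad k\,\Pi_mY=\Theta_m^\dagger Y-\Pi_mY' .$$

It follows that $(|k|-\delta^4)\|\Theta_m^\dagger Y\|\le(2\delta^2+\delta^4)\sqrt{\mathcal Q_l}$, and so $\|\Theta_m^\dagger Y\|\le3\delta^2\sqrt{\mathcal Q_l}/|k|$. Since $u$ is Hermitian,

$$\|u\Theta\|^2\le\sum_{m,l}\|\Theta_m^\dagger uP_l\|^2\le(1+3\pi^2)\,\delta^4\mathcal Q,$$

which proves Eq. (A5).

*Step 3: comparison of $[A,u_<]$ with $\Theta u$.* Let $u^{(k)}=\sum_lP_{l+k}uP_l$, so that $\sum_kk^2\|u^{(k)}\|^2=\|[A,u]\|^2$. Then

$$[A,u_<]-\Theta u=\sum_{k\ne0}\sum_l(\Theta_l-\Theta_{l+k})\,u^{(k)}P_l .$$

For fixed $k$ the terms are mutually orthogonal. Hence

$$\|[A,u_<]-\Theta u\|\le2\delta^2\sum_{k\ne0}\|u^{(k)}\|\le4\delta^2\sqrt{\mathcal Q}.\tag{A6}$$

*Step 4: bound on $\mathcal Q_<$.* Split $[A,u]=Z+Z'$, where $Z$ keeps the entries $(a,b)$ with $u_a<\delta u_b$. On the remaining entries, $|(\Theta u)_{ab}|\le|(u\Theta)_{ab}|/\delta$. Equations (A5) and (A6) then give

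$$|\langle Z',[A,u_<]\rangle|\le(6\delta+4\delta^2)\mathcal Q\le8\delta\mathcal Q .$$

By the orthogonality of $u_<$ and $u_>$,

$$\begin{aligned}\mathcal Q_<&=\langle[A,u],[A,u_<]\rangle+\langle Du,Du_<\rangle\\&\le\big(\|Z\|^2+\|Du\|^2\big)^{1/2}\mathcal Q_<^{1/2}+8\delta\mathcal Q .\end{aligned}$$

Thus $\mathcal Q_<\le\|Z\|^2+\|Du\|^2+16\delta\mathcal Q$. Inserting this into Eq. (A4) yields

$$|\mathrm{Tr}\,wK|\le3\|Z\|^2+50\delta\,\|[A,u]\|^2+28\delta^{-6}\|Ku\|^2.\tag{A7}$$

*Step 5: choice of $\delta$.* On the entries kept in $Z$, the first inequality in Eq. (A2) gives $\chi^-_{ab}\ge(1-\delta^{2\epsilon})(u_a-u_b)^2$. Together with Eq. (A3), this turns Eq. (A7) into

$$|\mathrm{Tr}\,wK|\le\Big[\frac6{1-\delta^{2\epsilon}}+\frac{50\delta}\epsilon+\frac{56}{\delta^6}\Big]\mathcal E .$$

Take $\delta=\epsilon^{1/7}/2$. Then $1-\delta^{2\epsilon}\ge\frac17\epsilon\ln(1/\epsilon)$. The last two terms are constant multiples of $\epsilon^{1/7}/\epsilon$, and $\epsilon^{1/7}\le3/\ln(1/\epsilon)$. This proves Eq. (6) with $r=c_0\epsilon\ln(1/\epsilon)$.

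### 4. Optimality of the logarithm

Let $\psi_\pm=(\sqrt\epsilon,\pm\sqrt{1-\epsilon})$, and take

$$A=|\psi_+\rangle\langle\psi_+|\oplus(-1),\qquad B=(-|\psi_-\rangle\langle\psi_-|)\oplus1,\qquad w=\mathrm{diag}(1,\epsilon^2,0).$$

Both $A$ and $B$ have spectrum $\{-1,0,1\}$. Here $\mathrm{Tr}\,wK\ge2\epsilon$, while Eq. (A1) gives $\mathcal E\le4\epsilon^2\ln(1/\epsilon)+8\epsilon^2$. The order $\epsilon\ln(1/\epsilon)$ is therefore optimal once three occupations are allowed.

## Appendix B: Calculation of the light cone

We prove Eq. (10) by adapting the weighted operator method of Yin and Lucas [13] to include dephasing.

Let $\sigma=\bigotimes_x\sigma_x$ with $\sigma_x=2^{-n_x-1}$, the product running over $\Lambda_{R+1}$, and put $\hat O=\sigma^{1/4}O\sigma^{1/4}$. Because $\sigma$ depends only on the total atom number, $\hat O_R$ obeys the same equation as $O_R$. Its blocks decay exponentially in the atom number, so all series below converge and may be differentiated term by term.

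We regard $\hat O_R$ as a vector in the tensor product of the single-site Hilbert-Schmidt spaces. The identity on site $x$ corresponds to the unit vector $\iota_x=\sigma_x^{1/2}$. Define the self-adjoint superoperators

$$\begin{aligned}Q_x&=1-|\iota_x\rangle\langle\iota_x|,&\mathcal N_xY&=n_xY+Yn_x,\\ F_x&=Q_x(\mathcal N_x+1)Q_x,&\mathcal T_{xy}Y&=[b_x^\dagger b_y+b_y^\dagger b_x,Y],\end{aligned}$$

and let $f_x(s)=\langle\hat O_R(s),F_x\hat O_R(s)\rangle$.

The on-site terms of Eq. (3) are diagonal in the basis $|n\rangle\langle n'|$. They vanish for $n=n'$ and have nonpositive real part. They therefore commute with $F_x$ and cannot increase $f_x$. Tunneling on bonds that do not contain $x$ leaves $f_x$ unchanged.

For a bond containing $x$, we have $\pm i[\mathcal T_{xy},\mathcal N_x]\le\mathcal N_x+\mathcal N_y$. On site $x$, the difference $F_x-\mathcal N_x-1$ is bounded, with range spanned by $\iota_x$ and $\mathcal N_x\iota_x$. Both vectors decay exponentially in the occupation, so

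$$\|\mathcal T_{xy}(F_x-\mathcal N_x-1)Y\|\le C\|(\mathcal N_y+1)^{1/2}Y\| .$$

Together these estimates give

$$|\langle Y,[\mathcal T_{xy},F_x]Y\rangle|\le C\langle Y,(\mathcal N_x+\mathcal N_y+1)Y\rangle.\tag{B1}$$

The operators $\mathcal T_{xy}$, $F_x$ and $F_y$ all annihilate $\iota_x\otimes\iota_y$, so we may remove this component from $Y$. What remains satisfies

$$\|Y\|^2\le\langle Y,(Q_x+Q_y)Y\rangle,\qquad\|\mathcal N_x^{1/2}Y\|\le\|\mathcal N_x^{1/2}Q_xY\|+C\|Y\| ,$$

and likewise for $y$. The left side of Eq. (B1) is thus at most $C\langle Y,(F_x+F_y)Y\rangle$. Consequently

$$\dot f_x\le CJ\,(f_{x-1}+f_x+f_{x+1}).$$

Initially $f_i,f_j\le C$ and all other $f_x$ vanish. Let $d_x$ be the distance from $x$ to $\{i,j\}$. Gronwall's inequality for $\sum_xe^{\lambda d_x}f_x$ gives, for any $\lambda>0$,

$$f_x(s)\le C\exp\big(CJe^\lambda s-\lambda d_x\big).\tag{B2}$$

Passing from $\Lambda_R$ to $\Lambda_{R+1}$ adds at most four bonds that act nontrivially on $\hat O_R$. Each joins a site $x$ with $d_x=R$ to a site $y$ in the state $\iota_y$. For such a bond,

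$$\|\mathcal T_{xy}\hat O_R\|=\|\mathcal T_{xy}Q_x\hat O_R\|\le Cf_x^{1/2}.$$

The new on-site terms annihilate $\hat O_R$, and the evolution contracts $\|\cdot\|$. Duhamel's formula therefore gives

$$\|\hat O_{R+1}(t)-\hat O_R(t)\|\le CJt\,\exp\big(CJe^\lambda t-\lambda R/2\big).$$

In a sector with $M\le M_R$ atoms in $\Lambda_{R+1}$, removing the weight $\sigma$ costs at most a factor $2^{(M_R+\ell)/2}\le e^{C(R+1)}$. For sufficiently large $\lambda=\lambda(\mu,\zeta)$, these sectors thus obey

$$\|O_{R+1}(t)-O_R(t)\|_\infty\le Ce^{C_1Jt-R}.$$

In the other sectors this norm is at most $2M$, and Eq. (11) applies. Summing the differences over all radii from $R$ upwards proves Eq. (10).

## Appendix C: Density bound for ground states

Let $\psi$ be a ground state of $H'=H_{BH}-\mu_0N$ on a finite chain with $U,J>0$, and let $E_0$ be its energy. Let $\Lambda^+$ consist of $\Lambda$ and its neighbors, so that $|\Lambda^+|\le3|\Lambda|$.

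Any ground state of $H''=H'-JN_{\Lambda^+}$ satisfies $\langle b_x^\dagger[H'',b_x]\rangle\ge0$. At its site of largest density this gives $U\langle n_x(n_x-1)\rangle\le(|\mu_0|+3J)\langle n_x\rangle$. All its site densities are therefore at most $n_*=1+(|\mu_0|+3J)/U$. Its energy is then at least $E_0-Jn_*|\Lambda^+|$, which means

$$H'-E_0\ge J\big(N_{\Lambda^+}-n_*|\Lambda^+|\big).\tag{C1}$$

Let $\langle\cdot\rangle_s$ be the expectation in the normalized state proportional to $e^{sN_\Lambda/2}\psi$, with $0\le s\le1$. This state is annihilated by $e^{sN_\Lambda/2}(H'-E_0)e^{-sN_\Lambda/2}$. Taking the real part of the expectation gives

$$\langle H'-E_0\rangle_s=J\big[\cosh(s/2)-1\big]\sum_{\partial\Lambda}\langle b_x^\dagger b_y+b_y^\dagger b_x\rangle_s\le\frac J2\langle N_{\Lambda^+}\rangle_s ,$$

where the sum runs over the bonds leaving $\Lambda$. With Eq. (C1) we obtain

$$\frac d{ds}\ln\langle\psi|e^{sN_\Lambda}|\psi\rangle=\langle N_\Lambda\rangle_s\le6n_*|\Lambda| .$$

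Integration over $s$ gives Eq. (4) with $\mu=1$ and $\zeta=6n_*$.
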